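\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Pr}{\operatorname{\bf Pr}}

\begin{document}
\title{Coloring sparse random graphs by odd cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frieze and Pegden proved that for each $\ell>1$ there is an $\ep>0$ for which, w.h.p., $G_{n,\frac{1+\ep}{n}}$ maps homomorphically to $C_{2\ell+1}$ unless it contains a shorter odd cycle. We give a self-contained proof of about a page, by deleting edges at random until the graph is subcritical. The proof works for every $\ep<\frac{1}{6\ell}$, which is the right order of magnitude, and bounds the failure probability by $O(1/n)$.
\end{abstract}

\section{Introduction}
When the constant $c$ is a little larger than 1, the random graph $G_{n,\frac cn}$ has chromatic number 3 with high probability (w.h.p.). Homomorphisms to odd cycles measure how close it remains to being bipartite: mapping to $C_3$ is the same as being 3-colorable, and mapping to $C_{2\ell+1}$ becomes harder as $\ell$ grows. A graph can map to $C_{2\ell+1}$ only if its \emph{odd-girth}, the length of its shortest odd cycle (infinite if there is none), is at least $2\ell+1$. The main theorem of Frieze and Pegden \cite{FP} says that for some $\ep=\ep(\ell)>0$, this necessary condition is w.h.p.\ sufficient in $G_{n,\frac{1+\ep}{n}}$.

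We prove their theorem in the following explicit form.
\begin{theorem}\label{t.hom}
Fix an integer $\ell>1$ and $0<\ep<\frac1{6\ell}$. The probability that $G_{n,\frac{1+\ep}{n}}$ has odd-girth at least $2\ell+1$ but no homomorphism to $C_{2\ell+1}$ is $O(1/n)$.
\end{theorem}

The proof in \cite{FP} studies long cycles in the 2-core, using its degree sequence, a local limit theorem and the configuration model. It then splits the graph into a forest and a set of well-separated edges, and repairs a 2-coloring of the forest. Our proof needs no description of the supercritical graph. A minimal obstruction, other than a short odd cycle, has more edges than vertices by a fixed proportion. It therefore has a good chance of keeping more edges than vertices when each edge is deleted with probability $\ep$. But this deletion leaves a subcritical random graph, in which such subgraphs are unlikely.

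The ingredients have precedents. Extending a coloring along a path of degree-2 vertices is standard; see Galluccio, Goddyn and Hell \cite{GGH} and Borodin, Kim, Kostochka and West \cite{BKKW}. Our density bound, Lemma \ref{l.dense}, is a weak form of one that Postle and Smith-Roberge \cite[Section 2.1]{PS} obtain by discharging. On the probabilistic side, Anantharam and Salez \cite{AS} used local weak convergence to show that the largest edge-to-vertex ratio of a subgraph of $G_{n,\frac cn}$ has a limit $\varrho(c)$ in probability. As recorded by Ding and Du \cite[Section 2.1]{DD}, $\varrho(1)=1$ and $\varrho(c)/c$ is nonincreasing. These facts and \cite{PS} together also imply the Frieze--Pegden theorem, even for $\ep<\frac1{4\ell}$, although we have not seen this pointed out. Our deletion step, which is the usual two-round exposure run backwards, is a finite version of the monotonicity of $\varrho(c)/c$. It uses only Markov's inequality, so the limit theory is not needed.

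In the other direction, Gishboliner, Krivelevich and Kronenberg \cite{GKK} settled a conjecture from \cite{FP} by showing that w.h.p.\ there is no homomorphism once $\ell$ exceeds a constant times $\ep^{-3}$. Applying their argument to the 2-core gives a little more.
\begin{theorem}\label{t.nohom}
There is an absolute constant $A$ such that, for fixed $\ell$ and $\ep$ with $\frac A\ell<\ep<1$, w.h.p.\ $G_{n,\frac{1+\ep}{n}}$ has no homomorphism to $C_{2\ell+1}$.
\end{theorem}
The odd-girth is at least $2\ell+1$ with probability bounded away from zero, so the range of $\ep$ in Theorem \ref{t.hom} is best possible up to a constant factor.

Theorem \ref{t.hom} can also be read as a statement about the circular chromatic number $\chi_{\mathrm c}$, since $\chi_{\mathrm c}(G)\le 2+\frac1\ell$ exactly when $G$ maps to $C_{2\ell+1}$ (see Zhu \cite{Zhu}). As in \cite{FP}, the Poisson limit for the numbers of short cycles then gives
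\[
\lim_{n\to\infty}\Pr\left(\chi_{\mathrm c}(G_{n,\frac cn})\le 2+\tfrac1\ell\right)
=\exp\left\{-\sum_{i=1}^{\ell-1}\frac{c^{2i+1}}{2(2i+1)}\right\},
\]
now in the explicit range $1<c<1+\frac1{6\ell}$.

\section{Structure of the paper}
Section \ref{s.find} contains the whole proof of Theorem \ref{t.hom}: a lemma on minimal obstructions, a lemma on subcritical random graphs, and the deletion argument that joins them. Section \ref{s.avoid}, which is independent of it, deduces Theorem \ref{t.nohom} from two published results.

\section{Finding homomorphisms}\label{s.find}
We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of a graph $H$. A \emph{coloring} will mean a homomorphism to $C_{2\ell+1}$.

\begin{observation}\label{o.walk}
If $s\ge2\ell$, then any two vertices of $C_{2\ell+1}$, equal or not, are joined by a walk of length exactly $s$.
\end{observation}
\begin{proof}
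The two ways around the cycle have lengths summing to $2\ell+1$, so one of these lengths has the parity of $s$. It is at most $s+1$, and hence at most $s$. Make up the difference by going back and forth along an edge.
\end{proof}

\begin{lemma}\label{l.dense}
If $G$ has odd-girth at least $2\ell+1$ and has no coloring, then it has a subgraph $H$ with
\[
e(H)-v(H)>\frac{e(H)}{6\ell}.
\]
\end{lemma}
\begin{proof}
Let $H$ be a minimal subgraph of $G$ with no coloring. Then $H$ is connected. Its minimum degree is at least 2, since a coloring always extends to a new vertex of degree at most 1. It is not a cycle: even cycles map to an edge, and odd cycles of length at least $2\ell+1$ can be colored by Observation \ref{o.walk}.

So the set $B$ of vertices of degree at least 3 in $H$ is nonempty, and the edges of $H$ are partitioned into \emph{threads}: paths whose ends lie in $B$ and whose interior vertices, if any, have degree 2 in $H$. We allow the two ends of a thread to coincide. Every thread has fewer than $2\ell$ edges. Otherwise we could remove its interior, color the rest of $H$ by minimality, and extend the coloring along the thread by Observation \ref{o.walk}.

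If there are $t$ threads, then $e(H)<2\ell t$, and counting their ends gives $2t\ge3|B|$. Each thread has one more edge than it has interior vertices, so
\[
e(H)-v(H)=t-|B|\ge\frac t3>\frac{e(H)}{6\ell}.\qedhere
\]
\end{proof}

The one fact we need about random graphs goes back to Erd\H{o}s and R\'enyi \cite{ER}. We include the textbook proof (see \cite[Chapter 5]{JLR}).

\begin{lemma}\label{l.sub}
For fixed $0<c<1$, the probability that $G_{n,\frac cn}$ has a subgraph with more edges than vertices is $O(1/n)$.
\end{lemma}
\begin{proof}
Such a subgraph has a component with at least two cycles. It therefore contains two cycles sharing exactly one vertex, or two disjoint cycles joined by a path, or two vertices joined by three internally disjoint paths. Each of these graphs consists of a path $x_1x_2\dots x_k$ and two further edges $x_1x_i$ and $x_kx_j$, with $1\le i,j\le k$. The expected number of these in $G_{n,\frac cn}$ is at most
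\[
\sum_{k\ge1}n^kk^2\left(\frac cn\right)^{k+1}=\frac1n\sum_{k\ge1}k^2c^{k+1}=O(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hom}]
Let $G=G_{n,\frac{1+\ep}{n}}$, and call $G$ \emph{bad} if it has odd-girth at least $2\ell+1$ and has no coloring. Form $G'$ by deleting each edge of $G$ independently with probability $\ep$. Then $G'$ is distributed as $G_{n,\frac{1-\ep^2}{n}}$.

Condition on any bad outcome for $G$, and fix a subgraph $H$ as in Lemma \ref{l.dense} before making the deletions. The number $X$ of edges deleted from $H$ has mean $\ep\,e(H)$, so Markov's inequality gives
\[
\Pr\bigl(X\ge e(H)-v(H)\mid G\bigr)\le\frac{\ep\,e(H)}{e(H)-v(H)}<6\ell\ep.
\]
When $X<e(H)-v(H)$, what remains of $H$ has more edges than vertices. Averaging over $G$ and applying Lemma \ref{l.sub} with $c=1-\ep^2$, we get
\begin{align*}
(1-6\ell\ep)\Pr(G\text{ is bad})
&\le\Pr(G'\text{ has a subgraph with more edges than vertices})\\
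&=O(1/n).
\end{align*}
Since $1-6\ell\ep$ is a positive constant, the theorem follows.
\end{proof}

\section{Avoiding homomorphisms for larger $\ep$}\label{s.avoid}
Fix $0<\ep<1$, and let $c=1+\ep$ and $G=G_{n,\frac cn}$. The \emph{2-core} of $G$ is its largest subgraph of minimum degree at least 2; it contains every cycle of $G$. We quote two results.
\begin{enumerate}
\item[(a)] (Gishboliner, Krivelevich and Kronenberg \cite[Theorem 1.1]{GKK}.) There is an absolute constant $a>0$ such that w.h.p.\ at least $a\ep^3n$ edges must be deleted to make $G$ bipartite.
\item[(b)] (Pittel \cite{Pit}.) W.h.p.\ the 2-core of $G$ has $(1+o(1))\beta^2cn/2$ edges, where $\beta\in(0,1)$ solves $1-\beta=e^{-c\beta}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t.nohom}]
Assume that the conclusions of (a) and (b) hold. From $c\beta=-\log(1-\beta)\ge\beta+\beta^2/2$ we get $\beta\le2\ep$. As $c<2$, the 2-core has at most $4\ep^2n$ edges for large $n$.

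Suppose that $G$ maps to $C_{2\ell+1}$. Some edge of $C_{2\ell+1}$ is then the image of at most $4\ep^2n/(2\ell+1)$ edges of the 2-core. Once these are deleted, the rest of the 2-core maps to a path, so no odd cycle of $G$ survives. By (a), $a\ep^3\le4\ep^2/(2\ell+1)$, and hence $\ep<\frac{2}{a\ell}$. We may therefore take $A=2/a$.
\end{proof}

\end{document}
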